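\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.12in]{geometry}

\numberwithin{equation}{section}

\title{Can a substitution tiling be a dense forest?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{infA}{Theorem \ref{thm:main}, informally}
\newtheorem*{infB}{Theorems \ref{thm:holes} and \ref{thm:recurrent}, informally}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
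\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
A dense forest is a point set of finite density which comes uniformly close to all long line segments, and a Danzer set is a point set which meets all convex sets of some fixed volume. Solomon and Weiss showed that marking a point in each tile of a polygonal substitution tiling never gives a Danzer set, and their argument also rules out dense forests. We consider the same two questions for tiles of arbitrary shape. In each dimension $d\geq2$ we construct self-similar tilings of finite local complexity that do give dense forests, and we show that the inflation factors for which this is possible are, up to powers, exactly the Perron numbers which are not Pisot. In the other direction, we prove that a substitution tiling does not give a Danzer set if the orientations of its tiles are recurrent, in particular if they generate a finite group.
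\end{abstract}

\maketitle

\section{Introduction}

A set $\Lambda\subset\R^d$, where $d\geq 2$, is a \emph{Danzer set} if there is some $V>0$ such that $\Lambda$ meets every convex set of volume $V$. Danzer asked in 1965 whether such a set can have finite density, and this is still unknown. Restricting attention to neighbourhoods of line segments, and giving up control of their volume, leads to a weaker notion. A set of finite density is a \emph{dense forest} if, for each $\epsilon>0$, all sufficiently long segments pass within distance $\epsilon$ of it. If trees of radius $\epsilon$ are planted at its points then, however thin they are, there is a bound on how far an observer can see, from any position and in any direction. The survey \cite{Adi22} covers both subjects.

Danzer sets with $O(T^d\log^{d-1}T)$ points in the ball of radius $T$ were found by Bambah and Woods \cite{BW71}, and Solomon and Weiss \cite{SW16} lowered this to $O(T^d\log T)$. Dense forests, on the other hand, are known to exist. The first example is due to Peres \cite{Bis11}. Uniformly discrete ones were obtained from homogeneous flows in \cite{SW16} and by probabilistic methods in \cite{Alo18}; see \cite{ASW22} for further constructions.

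It is natural to test both properties on the standard sources of aperiodic order, the cut and project method and substitution. For the former the situation is understood. A finite union of cut and project sets is never a Danzer set \cite{SW16}, and a single one is never a dense forest \cite{ASW22}. For the latter, one takes a tiling generated by a primitive substitution and marks a point in each tile, always in the same position in tiles of the same type. Solomon and Weiss \cite[Theorem 1.1]{SW16} proved that the marked points do not form a Danzer set \emph{provided that the tiles are convex polytopes}. The reason is that the faces of the supertiles are long and flat, and an empty corridor of fixed width runs beside each of them. Adiceam \cite{Adi22} notes that the same corridors prevent these sets from being dense forests, and asks whether marked tilings outside this setting can have either property.

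The restriction to polytopes is a real one. Self-similar tiles often have fractal boundary, as happens in the general constructions of Thurston and Kenyon \cite{Thu89,Ken96}, and then there need be no faces to follow. The current article deals with tiles of arbitrary shape. It turns out that the two questions now have different answers. Our main result is that the obstruction to being a dense forest can disappear, and that whether it can do so is decided by the algebraic conjugates of the inflation factor.

\begin{infA}
Let $d\geq2$ and let $\theta$ be a Perron number. Some power of $\theta$ is the inflation factor of a self-similar tiling of $\R^d$ of finite local complexity whose marked points form a dense forest if and only if $\theta$ is not a Pisot number.
\end{infA}

Inflation factors of such tilings are always Perron numbers \cite{Thu89,KS10}, so up to powers this accounts for all of them. The tilings that we construct have a stronger, dynamical property: the translation flow along each line is minimal on their hull. They also provide dense forests which are linearly repetitive, and so perfectly ordered in the sense of Lagarias and Pleasants \cite{LP03}.

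These examples show that the corridor argument cannot be extended to general tiles. Nevertheless, its conclusion about Danzer sets survives in wide generality, for a different reason.

\begin{infB}
Whatever the shapes of the tiles, the marked points of a primitive substitution tiling do not form a Danzer set if the rotations and reflections used by the substitution generate a finite group, or more generally if the associated random walk on orientations is recurrent. If only translations are used, then each ball of radius $L$ contains an empty convex set of volume at least $cL^\eta$, for some $c,\eta>0$.
\end{infB}

Finite local complexity is not needed here. We do not settle the Danzer question for substitutions whose orientations are transient; see Remark \ref{rem:limits}.

The proof of Theorem \ref{thm:main} has three ingredients. First, we lift $\Z[\theta]^d$ to a lattice, on which inflation acts linearly, and consider Delone sets whose lifts are Lipschitz graphs. Inflation flattens these graphs, which leaves room to fill in new points. This use of the Perron condition goes back to Thurston and Kenyon \cite{Thu89,Ken96}. We define the substitution as an inflation followed by a local derivation, in the manner of \cite{PS01,Sol07,HKW25}, and pass to tiles only at the end, using \cite{Sol07}. Second, a conjugate of $\theta$ of modulus at least one gives return vectors which lie very close to any given proper non-zero subspace without lying in it. The device of keeping a digit expansion bounded while one of its conjugates escapes is familiar from the study of spectra of real numbers \cite{EK98,AK13,Fen16}. Third, we must ensure that these return vectors are realised along \emph{every} line. This is built into the substitution, by replacing each point with a suitable random cluster. The results on Danzer sets come from counting exact overlaps in a projection, as one does for projections of self-similar sets \cite{Ken97}.

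\subsection*{Guide to the article}
Section \ref{sec:setup} fixes terminology and quotes the two results on self-similar tilings that we need. The main theorems are stated and discussed in Section \ref{sec:results}. In Section \ref{sec:construction} we build a substitution on a space of Delone sets, and in Section \ref{sec:proof} we use it to prove Theorem \ref{thm:main}. Section \ref{sec:holes}, which is independent of the previous two, contains the proofs of Theorems \ref{thm:holes} and \ref{thm:recurrent}.

\section{Definitions, notation, and background results}\label{sec:setup}

Throughout, $d\geq2$, and $B(x,r)$ is the closed Euclidean ball in $\R^d$.

\subsection{Delone sets and their hulls}
A set $X\subset\R^d$ is \textbf{$r$-separated} if its distinct points are at distance at least $r$, and \textbf{$R$-dense} if it meets every ball of radius $R$. It is a \textbf{Delone set} if both hold for some $r,R>0$. It has \textbf{finite local complexity} (\textbf{FLC}) if $X-X$ has finitely many points in each ball. An FLC Delone set is \textbf{repetitive} if each of its patches $X\cap B(x,r)$ occurs, up to translation, in every ball of some radius $R(r)$, and \textbf{linearly repetitive} if $R(r)=O(r)$ as $r\to\infty$.

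The \textbf{hull} of $X$ is the closure of its set of translates in the local topology, in which two sets are close if they agree on a large ball about the origin after a small translation. It is a compact metrisable space when $X$ has FLC. We say that $X'$ is \textbf{locally derivable} from $X$ if there is some $r$ such that whether $u\in X'$ depends only on $(X-u)\cap B(0,r)$. If each is locally derivable from the other, they are \textbf{mutually locally derivable} (\textbf{MLD}), and there is then a translation equivariant homeomorphism between their hulls. The same notions apply to tilings; see \cite[Chapter 5]{BG13}.

\subsection{Tile substitutions and marked points}
Let $T_1,\dots,T_m\subset\R^d$ be non-empty compact sets, each the closure of its interior. No other regularity is assumed. A \textbf{tile} of type $i$ is a set $g(T_i)$, labelled with $i$ and the isometry $g$. Its \textbf{orientation} is the linear part of $g$.

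\begin{definition}\label{def:sub}
A \textbf{tile substitution} with \textbf{inflation factor} $\lambda>1$ consists of decompositions
\[
\lambda T_j=\bigcup_{a\in\cA_j}g_a(T_{t(a)}),\qquad j=1,\dots,m,
\]
into finitely many tiles with disjoint interiors. We write $O_a$ for the linear part of the isometry $g_a$, and $G$ for the group generated by all of the $O_a$. The substitution is \textbf{translational} if $G$ is trivial. We always assume that the matrix $M_{ij}=\#\{a\in\cA_j\mid t(a)=i\}$ is primitive.

Iterating decomposes $\lambda^nT_j$ into tiles, giving the level $n$ \textbf{supertile} $S_j^n$. A tiling of $\R^d$ is \textbf{admitted} if each of its finite patches is the image of part of a supertile under an isometry with linear part in $\overline G$. A \textbf{marking} is a choice of points $p_i\in T_i$. The \textbf{marked set} of a tiling then consists of the points $g(p_i)$, one for each tile $g(T_i)$.
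\end{definition}

Comparing volumes shows that the number of tiles in $S_j^n$ lies between two positive multiples of $\lambda^{dn}$. So the Perron--Frobenius eigenvalue of $M$ is $\lambda^d$, and we may fix weights $w_i>0$ with
\begin{equation}\label{eq:PF}
\sum_iM_{ij}w_i=\lambda^dw_j .
\end{equation}
By primitivity, an admitted tiling contains an isometric copy of every supertile.

For a translational substitution, a \textbf{return vector} is a vector $v\neq0$ such that some supertile contains two tiles $T$ and $T+v$ of the same type. We say that the substitution has FLC if its admitted tilings do. They then form the hull of a single repetitive tiling, which is fixed by a power of the substitution and is called \textbf{self-similar}.

A real algebraic integer $\theta>1$ is \textbf{Perron} if its other conjugates have modulus less than $\theta$, and \textbf{Pisot} if they have modulus less than $1$. Integers $\theta\geq 2$ count as Pisot. We use the following two known results.

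\begin{theorem}[\cite{Sol07}; for $d=2$, \cite{PS01}]\label{thm:PSA}
Let $Y\subset\R^d$ be a repetitive FLC Delone set which is locally derivable from $\lambda Y$, where $\lambda>1$. Then, for some $k\in\N$, the set $Y$ is MLD to a self-similar tiling, admitted by a translational FLC substitution with inflation factor $\lambda^k$.
\end{theorem}

The result is stated in \cite{Sol07} for tilings. To obtain this version, apply it to the Voronoi tiling of $Y$, each cell being labelled with the relative position of its point.

\begin{theorem}[\cite{LS12}]\label{thm:meyer}
If a translational FLC substitution has a Pisot inflation factor, then its return vectors form a Meyer set.
\end{theorem}

The only property of a Meyer set $\Xi$ that we need is that, for each $\delta>0$, there is some $\xi\neq0$ with $\dist(\langle\xi,v\rangle,\Z)\leq\delta$ for all $v\in\Xi$; see \cite{Moo97}.

\subsection{Dense forests and line flows}

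\begin{definition}
A set $\Lambda\subset\R^d$ with $\#(\Lambda\cap B(0,T))=O(T^d)$ is a \textbf{dense forest} if, for each $\epsilon>0$, there is some $V(\epsilon)$ such that every line segment of length $V(\epsilon)$ passes within distance $\epsilon$ of $\Lambda$. We call $V$ a \textbf{visibility function}.
\end{definition}

Marked sets always satisfy the growth condition. For a unit vector $e$, the \textbf{line flow} in direction $e$ on a hull is the action of $t\in\R$ by $\cT\mapsto\cT-te$.

\begin{lemma}\label{lem:minimal}
Suppose that every line flow is minimal on the hull $\Omega$ of a translational FLC substitution. Then, for every marking, the marked set of every $\cT\in\Omega$ is a dense forest.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, let $U\subset\Omega$ be the non-empty open set of tilings with a marked point at distance less than $\epsilon$ from the origin. Forward orbits of a minimal flow on a compact space are dense. Hence the open sets $\{(\cT,e)\mid\cT-te\in U\}$, for $t\geq0$, cover the compact space $\Omega\times S^{d-1}$. Let $V(\epsilon)$ be the largest $t$ in a finite subcover. Considering the pair $(\cT-x,e)$ shows that the segment from $x$ to $x+V(\epsilon)e$ passes within $\epsilon$ of a marked point of $\cT$.
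\end{proof}

\section{Dense forests and Danzer sets among substitution tilings}\label{sec:results}

Our main theorem is the following. Its proof is completed in Section \ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $\theta$ be a Perron number. The following are equivalent:
\begin{enumerate}
\item $\theta$ is not a Pisot number;
\item there is a translational FLC substitution in $\R^d$, with inflation factor a power of $\theta$, on whose hull every line flow is minimal;
\item there is a translational FLC substitution in $\R^d$, with inflation factor a power of $\theta$, for which some marked set of an admitted tiling is a dense forest.
\end{enumerate}
For a substitution as in (2), all marked sets of all admitted tilings are dense forests.
\end{theorem}

Self-similar tilings are linearly repetitive \cite{Sol98}, so marking interior points of the tiles gives:

\begin{corollary}
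For each $d\geq2$ there is a linearly repetitive FLC Delone set in $\R^d$ which is a dense forest.
\end{corollary}

\begin{example}
The number $3+\sqrt2$ has conjugate $3-\sqrt2>1$, so one of its powers is the inflation factor of a self-similar dense forest. The same holds for every Salem number, since a conjugate of modulus exactly one is enough. No power of the golden ratio, of $1+\sqrt2$ or of an integer can occur.

Theorem \ref{thm:main} classifies inflation factors rather than individual tilings. For instance, the Cartesian square of the interval substitution $a\mapsto abbb$, $b\mapsto a$ has the non-Pisot factor $(1+\sqrt{13})/2$, but its tiles are rectangles and so it does not give a dense forest.
\end{example}

We turn to Danzer sets, beginning with a quantitative statement in the translational case.

\begin{theorem}\label{thm:holes}
Let $\Lambda_1,\dots,\Lambda_r\subset\R^d$ be marked sets of tilings admitted by translational substitutions, not necessarily FLC, with arbitrary inflation factors. Suppose that some proper subspace of $\R^d$ contains a return vector of each substitution, as is always the case when $r\leq d-1$. Then there are $c,\eta>0$ such that:
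\begin{enumerate}
\item every ball of radius $L\geq1$ contains a convex set of volume at least $cL^\eta$ which is disjoint from $\Lambda_1\cup\dots\cup\Lambda_r$;
\item if $\Lambda_1$ is a dense forest, then its visibility functions satisfy $V(\epsilon)\geq c\,\epsilon^{-(d-1)-\eta}$ for all small $\epsilon$.
\end{enumerate}
\end{theorem}

Thus the forests of Theorem \ref{thm:main} always miss the smallest conceivable visibility, $\epsilon^{-(d-1)}$, by a power.

For a general substitution, define the \textbf{orientation walk} to be the Markov chain on $\{1,\dots,m\}\times G$ which starts at $(1,I)$ and, from the state $(j,O)$, chooses $a\in\cA_j$ with probability $w_{t(a)}/(\lambda^dw_j)$ and moves to $(t(a),OO_a)$. These probabilities sum to one by \eqref{eq:PF}. The walk records the types and orientations seen when descending through the hierarchy at random. We say that the substitution has \textbf{recurrent orientations} if it almost surely returns to $(1,I)$.

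\begin{theorem}\label{thm:recurrent}
If a tile substitution has recurrent orientations, then no marked set of an admitted tiling is a Danzer set. The orientations are recurrent in each of the following cases:
\begin{enumerate}
\item $G$ is finite;
\item $d=2$, the Abelian group $G\cap\mathrm{SO}(2)$ has rank at most two, and some $S_1^n$ contains a tile of type $1$ whose orientation is a reflection.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:limits}
\begin{itemize}
\item[(a)] Case (2) covers rules of pinwheel type, with reflections and a single irrational angle, whatever the shapes of their tiles.
\item[(b)] Our method says nothing when the orientation walk is transient, as when all tiles turn through one fixed irrational angle at each step. For non-polygonal tiles the Danzer question remains open in that case. We also leave open the case of arbitrary finite unions.
\item[(c)] The proof of Theorem \ref{thm:main} uses compactness, and gives no explicit upper bound on the visibility.
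\end{itemize}
\end{remark}

\section{The star map, a random cluster, and a substitution on Delone sets}\label{sec:construction}

In this section $\theta$ is a fixed Perron number which is not Pisot. In particular it is irrational.

\subsection{The star map}
Let $K=\Q(\theta)\subset\R$ and $\Gamma=\Z[\theta]^d$, a dense subgroup of $\R^d$. Let $\tau$ range over the embeddings of $K$ in $\C$ other than the inclusion, taking one from each complex conjugate pair, and let $K_\tau$ be $\R$ or $\C$ according to whether $\tau$ is real. Put $E=\prod_\tau K_\tau^d$, with norm the largest modulus of a coordinate, and define
\[
v^\star=(\tau(v_i))_{\tau,i}\in E\qquad\text{for }v=(v_1,\dots,v_d)\in\Gamma .
\]
Then $\{(v,v^\star)\mid v\in\Gamma\}$ is a lattice in $\R^d\times E$.

\begin{lemma}\label{lem:approx}
There is some $C_0\geq1$ such that, for all $u\in\R^d$ and $w\in E$, some $v\in\Gamma$ has $|v-u|\leq\frac18$ and $|v^\star-w|\leq C_0$.
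\end{lemma}

\begin{proof}
The lattice is cocompact, so for some constant $C$ we can achieve $|v-u|\leq C$ and $|v^\star-w|\leq C$. Now correct $v$ by an element of a fixed finite subset of $\Gamma$ which comes within $\frac18$ of every point of $B(0,C)$.
\end{proof}

\begin{notation}\label{not:constants}
As $\theta$ is not Pisot, we may fix $\tau_0$ with $|\tau_0(\theta)|\geq1$. Set
\[
b=2(dC_0+1),\qquad C_1=3(b+C_0),\qquad A=C_0+C_1 .
\]
Let $\cW\subset E$ be the finite set of vectors with a single non-zero coordinate, which has index $(\tau_0,i)$ for some $i$ and has value $b\zeta$, where $\zeta\in K_{\tau_0}$ and $\zeta^4=1$. Let $N$ be the largest size of a $30$-separated subset of a ball of radius $100$.

We let $\lambda$ be a power of $\theta$, taken sufficiently large in terms of these data, and put $\rho=\max_\tau|\tau(\lambda)|$. Then $\lambda\Gamma\subset\Gamma$ and $|(\lambda v)^\star|\leq\rho|v^\star|$. Since $\theta$ is Perron, $\rho/\lambda\to0$ as the power increases. Unnamed constants in this section do not depend on $\lambda$.
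\end{notation}

\subsection{A cluster which realises all differences along all lines}
After inflation, each point will be surrounded by a large piece of the following set.

\begin{lemma}\label{lem:cluster}
For large $\lambda$ there is a $31$-separated, $32$-dense set $P\subset\Gamma$, with $0\in P$ and $|p^\star|\leq C_1$ for all $p\in P$, which has the following property. Suppose that
\begin{itemize}
\item $I\subset B(0,71\lambda)$ is a segment of length $\sqrt\lambda$;
\item $w\in\cW$;
\item $f\in\Gamma$ has $|f^\star|\leq2(b+C_0)$, and either $f=0$ or $31\leq|f|\leq4\lambda$.
\end{itemize}
Then there is some $p\in P$ with $\dist(p,I)\leq\frac14$, $|p^\star-w|\leq C_0$ and $p+f\in P$.
\end{lemma}

\begin{proof}
The set $\cM=\{v\in\Gamma\mid|v^\star|\leq C_1\}$ is $\frac18$-dense, and has at most some number $D$ of points in each ball of radius $31$. Select each point of $\cM$ independently with probability $\frac12$. Let $P_0$ consist of the selected points $p$ with $|p|\geq31$ which have no other selected point at distance less than $31$.

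The endpoints of any segment $I$ as above can be moved by at most $\frac18$ to points of a fixed fine cubic grid. This produces a family of segments $I'$ whose size is polynomial in $\lambda$. The number of pairs $(w,f)$ is $O(\lambda^d)$.

Fix $I'$, $w$ and $f$. Take points along $I'$ at spacing $100$, and use Lemma \ref{lem:approx} to choose $p_j\in\Gamma$ within $\frac18$ of the $j$th of these, with $|p_j^\star-w|\leq C_0$. Both $p_j$ and $p_j+f$ lie in $\cM$. Discard the at most two indices for which one of them has norm less than $31$. Let $Q_j$ be the union of the open balls of radius $31$ about $p_j$ and $p_j+f$. With probability at least $2^{-2D}$, the selected points in $Q_j$ are exactly $p_j$ and $p_j+f$. In that event both belong to $P_0$, since they are equal or at least $31$ apart.

Each $Q_j$ meets at most four of the others, so there are $c\sqrt\lambda$ pairwise disjoint ones, for some constant $c>0$. The corresponding events are independent, and all of them fail with probability at most $(1-2^{-2D})^{c\sqrt\lambda}$. For large $\lambda$, the sum of this bound over all $(I',w,f)$ is less than one. So some outcome $P_0$ has the required property for all $I$, $w$ and $f$. Let $P$ be a maximal $31$-separated subset of $\cM$ containing $P_0\cup\{0\}$. It is $32$-dense by maximality.
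\end{proof}

\subsection{Definition of the substitution}

\begin{definition}
Let $\cX$ be the collection of $30$-separated, $70$-dense sets $X\subset\R^d$ such that
\begin{equation}\label{eq:lip}
x-y\in\Gamma\quad\text{and}\quad|(x-y)^\star|\leq A|x-y|\qquad\text{for all }x,y\in X .
\end{equation}
\end{definition}

This collection is translation invariant and contains $P$. Its elements have FLC, since a lattice has finitely many points in a bounded set. It therefore contains the hull of each of its elements.

Let $X\in\cX$. We wish to place a piece of $P$ around each point of $\lambda X$. Doing only this could violate \eqref{eq:lip} where two pieces meet, so we will interpolate the star coordinates between them. For $y\in X$ and $u\in\R^d$, put
\[
\psi_y(u)=\max\Big\{0,\ \min\Big\{71-|u-y|,\ \min_{y'\in X\setminus\{y\}}|u-y'|-10\Big\}\Big\},
\qquad
\varphi_y=\frac{\psi_y}{\sum_{y'\in X}\psi_{y'}} .
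\]
If $y$ is a nearest point of $X$ to $u$, then $|u-y|\leq70$ and $|u-y'|\geq15$ for $y'\neq y$, so $\psi_y(u)\geq1$. Hence the $\varphi_y$ form a partition of unity, with Lipschitz constants bounded in terms of $d$. The function $\varphi_y$ equals $1$ on $B(y,10)$ and vanishes outside $B(y,71)$, and its value at $u$ depends only on $X\cap B(u,81)$. For $x\in X$ define
\[
\Phi_x(u)=\sum_{y\in X}\varphi_y(u/\lambda)\,(\lambda(y-x))^\star\in E
\]
and
\[
U_x=\{u\in\R^d\mid |u-\lambda x|\leq71\lambda,\text{ and }|u-\lambda y|>10\lambda\text{ for all }y\in X\setminus\{x\}\}.
\]
Note that $\Phi_x=0$ on $B(\lambda x,10\lambda)$, which is contained in $U_x$. Using Lemma \ref{lem:approx}, fix once and for all a function $s\colon E\to\Gamma$ with $s(0)=0$, $|s(w)|\leq\frac18$ and $|s(w)^\star-w|\leq C_0$.

\begin{definition}\label{def:sigma}
A \textbf{candidate} is a pair $(x,p)\in X\times P$ with $\lambda x+p\in U_x$. Its \textbf{parent} is $x$, its \textbf{nominal position} is $\lambda x+p$ and its \textbf{position} is
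\[
\lambda x+p+s(\Phi_x(\lambda x+p)).
\]
Order $\R^d$ lexicographically. A candidate is \textbf{accepted} unless its position is at distance less than $30$ from that of an accepted candidate with a smaller parent. We let $\sigma X$ be the set of positions of accepted candidates.
\end{definition}

This recursive definition makes sense. Consider a chain of candidates with strictly decreasing parents and consecutive positions less than $30$ apart, starting at the position $u$. If $\lambda\geq30N+1$, the parents of its first $N+1$ members would be distinct points of $X\cap B(u/\lambda,72)$, which is impossible. So such chains have at most $N$ members.

\begin{proposition}\label{prop:sigma}
For large $\lambda$, the following hold for all $X\in\cX$.
\begin{enumerate}
\item $\sigma(X+t)=\sigma X+\lambda t$, and whether $\lambda u\in\sigma X$ depends only on $(X-u)\cap B(0,100)$.
\item $\sigma X\in\cX$.
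\item For each $x\in X$, the sets $\sigma X$ and $\lambda x+P$ agree on $B(\lambda x,9\lambda)$.
\item Every line in $\R^d$ passes within distance $1$ of a point of $\sigma X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each step of the construction, including the order, commutes with translations. By the bound on chains, whether $\lambda u\in\sigma X$ is decided by the candidates with nominal position in $B(\lambda u,\lambda)$. These, and their positions, are determined by $X\cap B(u,82)$.

(2) Distinct candidates with the same parent have positions at least $31-\frac14$ apart, so $\sigma X$ is $30$-separated by the acceptance rule. Given $u\in\R^d$, let $x\in X$ be nearest to $u/\lambda$ and choose $p\in P$ with $|\lambda x+p-u|\leq32$. Since $|u-\lambda x|\leq70\lambda$ and $|u-\lambda y|\geq15\lambda$ for $y\neq x$, the pair $(x,p)$ is a candidate. Its position is within $30$ of $\sigma X$, so $\sigma X$ is $70$-dense.

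To check \eqref{eq:lip}, fix $x_0\in X$ and write $\Phi=\Phi_{x_0}$. For each $x\in X$ we have $\Phi=\Phi_x+(\lambda(x-x_0))^\star$. Given $u$, take $x$ nearest to $u/\lambda$. On $B(u,\lambda)$ the sum defining $\Phi_x$ has at most $N$ non-zero terms, and in each of them $|(\lambda(y-x))^\star|\leq142A\rho$. Hence $\Phi$ is Lipschitz with constant $O(A\rho/\lambda)$, which is at most $A/2$ for large $\lambda$. Now let a candidate $(x,p)$ have position $z$ and nominal position $\tilde z$. Then $z-\lambda x_0\in\Gamma$ and
\[
(z-\lambda x_0)^\star-\Phi(\tilde z)=p^\star+\big(s(\Phi_x(\tilde z))^\star-\Phi_x(\tilde z)\big),
\]
which has norm at most $C_1+C_0=A$. So distinct $z,z'\in\sigma X$ satisfy $z-z'\in\Gamma$ and
\[
|(z-z')^\star|\leq2A+\tfrac A2\big(|z-z'|+\tfrac14\big)\leq A|z-z'|,
\]
using $|z-z'|\geq30$.

(3) Each $p\in P$ with $|p|\leq10\lambda$ gives a candidate $(x,p)$ with position exactly $\lambda x+p$. Every other candidate has position at distance more than $10\lambda-\frac18$ from $\lambda x$. So the candidates positioned in $B(\lambda x,9\lambda)$ are precisely the $(x,p)$ with $|p|\leq9\lambda$, and all of these are accepted.

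(4) Take a segment of length $\lambda$ in the given line. Consider the spheres of radii $10\lambda$ and $71\lambda$ centred at the points of $\lambda X$. At most $2N$ of them come within $40$ of the segment. The points of a line lying within $40$ of a sphere of radius $R\geq 40$ form at most two intervals, of total length at most $2\sqrt{160R}$. For large $\lambda$ there is therefore a subsegment $I$ of length $\sqrt\lambda$ whose $40$-neighbourhood $I^+$ meets none of the spheres.

As $I^+$ is connected, each $U_x$ either contains it or is disjoint from it. The sets $U_x$ cover $\R^d$, so we may let $x$ be the smallest of the finitely many points of $X$ with $I^+\subset U_x$. Apply Lemma \ref{lem:cluster} to $I-\lambda x$, with $f=0$ and any $w$. This gives a candidate $(x,p)$ whose position is within $\frac38$ of $I$. Any candidate positioned within $30$ of it has nominal position in $I^+$, and so cannot have a smaller parent. Thus $(x,p)$ is accepted.
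\end{proof}

We now fix $\lambda\geq101$ large enough for Lemma \ref{lem:cluster} and Proposition \ref{prop:sigma} to hold.

\subsection{The fixed point}

\begin{lemma}\label{lem:fixed}
There is a repetitive $Y\in\cX$ with $\sigma Y=Y$ such that, for all $X\in\cX$, $x\in X$ and $n\geq1$,
\begin{equation}\label{eq:core}
(\sigma^nX-\lambda^nx)\cap B(0,8\lambda^n)=Y\cap B(0,8\lambda^n).
\end{equation}
The set $Y$ is locally derivable from $\lambda Y$, and $\sigma$ maps its hull $\Omega$ onto itself.
\end{lemma}

\begin{proof}
Suppose that $X,X'\in\cX$ both contain $0$. By parts (3) and (1) of Proposition \ref{prop:sigma}, the sets $\sigma^nX$ and $\sigma^nX'$ agree on $B(0,r_n)$, where $r_1=9\lambda$ and $r_{n+1}=\lambda(r_n-100)$. Here
\[
r_n/\lambda^n\geq9-100\sum_{j\geq1}\lambda^{-j}\geq8 .
\]
Taking $X=P$ and $X'=\sigma P$, we see that the sets $\sigma^nP$ stabilise on every ball. Their limit $Y$ contains $0$ and lies in $\cX$, and it is fixed by $\sigma$ because $\sigma$ is local. Comparing $X-x$ with $Y$ now gives \eqref{eq:core}. With $X=Y$, this says that the patch $Y\cap B(0,8\lambda^n)$ recurs at every point of $\lambda^nY$, so $Y$ is repetitive.

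Local derivability of $Y=\sigma Y$ from $\lambda Y$ is part (1) of Proposition \ref{prop:sigma}, which also shows that $\sigma$ is continuous on $\Omega$. Since $\sigma(Y+t)=Y+\lambda t$, it maps a dense subset of the compact space $\Omega$ onto itself, and so $\sigma\Omega=\Omega$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the notation of Section \ref{sec:construction} until the final proof below. Put
\[
F=\{p\in P\mid|p|\leq2\lambda,\ |p^\star|\leq b+C_0\},
\qquad
\Delta_n=\Big\{\sum_{j=0}^{n-1}\lambda^jf_j\ \Big|\ f_j\in F-F\Big\},
\]
and $\Delta=\bigcup_n\Delta_n$. We have $0\in F$. Since $P$ is $31$-separated, every $f\in F-F$ satisfies the hypotheses of Lemma \ref{lem:cluster}.

The first step is to show that every vector of $\Delta$ is realised next to every line.

\begin{lemma}\label{lem:follow}
Let $X\in\Omega$, let $\ell$ be a line through the origin and let $v\in\Delta_n$. Then there is a point $y$ with $\dist(y,\ell)\leq1$ such that $y$ and $y+v$ both belong to $\sigma^nX$.
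\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ we have $v=0$, and the claim follows from Proposition \ref{prop:sigma}(4), because $X\in\sigma\Omega$.

Write an element of $\Delta_{n+1}$ as $\lambda v+f$, with $v\in\Delta_n$ and $f\in F-F$. Let $y,y+v\in\sigma^nX$ be given by the inductive hypothesis. The line $\ell-\lambda y$ passes within $\lambda$ of the origin, so it contains a segment of length $\sqrt\lambda$ inside $B(0,\lambda+\sqrt\lambda)$. Lemma \ref{lem:cluster} provides $p$ within $\frac14$ of this segment with $p,p+f\in P$. Then $|p|\leq2\lambda$ and $|p+f|\leq6\lambda$. By Proposition \ref{prop:sigma}(3), applied at $y$ and at $y+v$, both
\[
\lambda y+p\qquad\text{and}\qquad\lambda(y+v)+p+f
\]
belong to $\sigma^{n+1}X$. The first is within $1$ of $\ell$, and they differ by $\lambda v+f$.
\end{proof}

The second step uses the embedding $\tau_0$, and so the failure of the Pisot condition.

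\begin{lemma}\label{lem:small}
Let $H$ be a subspace with $\{0\}\neq H\neq\R^d$, and let $\pi$ be the orthogonal projection to $H^\perp$. Then $\pi(\Delta)$ contains arbitrarily small non-zero vectors.
\end{lemma}

\begin{proof}
The set $H\cap K^d$ is a proper $K$-subspace of $K^d$, so some non-zero $K$-linear form $\omega(v)=\sum_i\omega_iv_i$ vanishes on it. Dividing by a coefficient for which $|\tau_0(\omega_i)|$ is largest, we may assume that $|\tau_0(\omega_i)|\leq1$ for all $i$ and that $\omega_{i_0}=1$ for some $i_0$.

We construct vectors $v^{(0)}=0$ and $v^{(n+1)}=\lambda v^{(n)}+p^{(n)}$, with $p^{(n)}\in F$, such that
\begin{equation}\label{eq:steer}
|\pi v^{(n)}|\leq1\qquad\text{and}\qquad|\tau_0(\omega(v^{(n+1)}))|\geq|\tau_0(\omega(v^{(n)}))|+1 .
\end{equation}
Given $v^{(n)}$, put $a=\tau_0(\omega(\lambda v^{(n)}))$, so that $|a|\geq|\tau_0(\omega(v^{(n)}))|$. Choose $\zeta\in K_{\tau_0}$ with $\zeta^4=1$ and $\mathrm{Re}(\overline a\zeta)\geq|a|/2$. Then $|a+b\zeta|\geq|a|+b/2$. Let $w\in\cW$ have the value $b\zeta$ in coordinate $(\tau_0,i_0)$.

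Since $H\neq\{0\}$, the affine subspace $H-\lambda\pi v^{(n)}$ contains a segment of length $\sqrt\lambda$ inside $B(0,\lambda+\sqrt\lambda)$. Let $p^{(n)}$ be given by Lemma \ref{lem:cluster} for this segment, this $w$ and $f=0$. Then $p^{(n)}\in F$ and $|\pi v^{(n+1)}|\leq\frac14$. Moreover $|\tau_0(\omega(p^{(n)}))-b\zeta|\leq dC_0$, and hence
\[
|\tau_0(\omega(v^{(n+1)}))|\geq|a|+b/2-dC_0=|a|+1 .
\]
This establishes \eqref{eq:steer}.

The numbers $\omega(v^{(n)})$ are thus distinct. So no difference $v^{(n)}-v^{(k)}$ with $n\neq k$ lies in $H$, and the $\pi v^{(n)}$ are distinct points of the unit ball. Their differences include arbitrarily small non-zero vectors. Finally, $v^{(n)}-v^{(k)}\in\Delta$, as one sees by padding the shorter expansion with the digit $0\in F$.
\end{proof}

\begin{proposition}\label{prop:minimal}
Every line flow on $\Omega$ is minimal.
\end{proposition}

\begin{proof}
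Fix a unit vector $e$, and let $Z\subset\Omega$ be a non-empty closed set which is minimal for the flow in direction $e$. Each translate $Z+t$ is also minimal for this flow, and so is either equal to $Z$ or disjoint from it. Let
\[
S=\{t\in\R^d\mid Z+t=Z\}.
\]
This is a closed subgroup of $\R^d$. Its identity component is therefore a subspace $H$, containing $e$, and $S\cap H^\perp$ is discrete. It suffices to show that $H=\R^d$. Indeed, $Z$ is then invariant under all translations, and so equals $\Omega$ by repetitivity.

Suppose that $H\neq\R^d$, and let $\delta>0$. By Lemma \ref{lem:small} there are $v_i\in\Delta_{n_i}$ with $0\neq\pi v_i\to0$. For large $i$, choose $k_i\in\N$ so that $t_i=\lambda^{k_i}\pi v_i$ satisfies $\delta\leq|t_i|\leq\lambda\delta$. Then $k_i\to\infty$.

Take $X\in Z$ and use Lemma \ref{lem:fixed} to write $X=\sigma^{k_i+n_i}X_i$ with $X_i\in\Omega$. By Lemma \ref{lem:follow} there are points $y_i,y_i+v_i\in\sigma^{n_i}X_i$ with $y_i$ within $1$ of $\R e$. By \eqref{eq:core}, both $X-\lambda^{k_i}y_i$ and $X-\lambda^{k_i}(y_i+v_i)$ agree with $Y$ on $B(0,8\lambda^{k_i})$. Choose $h_i\in\R e$ with $|h_i-\lambda^{k_i}y_i|\leq\lambda^{k_i}$. Then
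\[
X-h_i\qquad\text{and}\qquad X-h_i-\lambda^{k_i}v_i
\]
agree on $B(0,7\lambda^{k_i})$. The first of these sets belongs to $Z$. The second belongs to $Z-t_i$, because $\lambda^{k_i}v_i-t_i\in H\subset S$.

Pass to a subsequence along which $X-h_i$ converges and $t_i\to t$. The two sequences of sets have a common limit, which lies in $Z\cap(Z-t)$. Hence $t\in S\cap H^\perp$, with $\delta\leq|t|\leq\lambda\delta$. As $\delta$ was arbitrary, this contradicts the discreteness of $S\cap H^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1), and construct $Y$ as above. By Lemma \ref{lem:fixed} and Theorem \ref{thm:PSA}, it is MLD to a self-similar tiling whose inflation factor is a power of $\lambda$, and thus of $\theta$. The hull of this tiling is equivariantly homeomorphic to $\Omega$, so Proposition \ref{prop:minimal} gives (2). Lemma \ref{lem:minimal} shows that (2) implies (3), and proves the last sentence of the theorem.

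It remains to show that (3) fails if $\theta$ is Pisot. Its powers are then Pisot too. Let $\Lambda$ be a marked set for a substitution as in (3), with $m$ tile types. By Theorem \ref{thm:meyer} there is some $\xi\neq0$ with $\dist(\langle\xi,v\rangle,\Z)\leq1/(4m)$ for all return vectors $v$. Two marked points from distinct tiles of the same type differ by a return vector. So the values of $\langle\xi,\cdot\rangle$ on $\Lambda$, taken modulo $1$, lie in $m$ closed arcs of total length $\frac12$. They miss an open arc, which means that $\Lambda$ misses the open slab between two parallel hyperplanes. Hence $\Lambda$ is not a dense forest.
\end{proof}

\section{Empty convex sets in substitution tilings}\label{sec:holes}

We return to an arbitrary tile substitution and marking, as in Definition \ref{def:sub}. Both proofs in this section rest on one observation. If two supertiles of the same type and level differ by a translation parallel to a subspace $H$, then their marked points have the same projection along $H$. Inflation preserves $H$, so this can be made to happen at many levels. A small projection then forces a large hole:

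\begin{lemma}\label{lem:slice}
Let $H$ be a proper subspace of $\R^d$ of codimension $q$, and let $\pi$ be the orthogonal projection to $H^\perp$. Suppose that $B$ is a ball of radius $L$ and that $\#\pi(\Lambda\cap B)\leq J$, where $J\geq1$. Then $B$ contains an open box disjoint from $\Lambda$, with $d-q$ sides of length $L/\sqrt d$ and $q$ sides of length at least $LJ^{-1/q}/(2\sqrt d)$. Its volume is at least $c_dL^d/J$, where $c_d>0$ depends only on $d$.
\end{lemma}

\begin{proof}
Inside $B$ take a cube of side $L/\sqrt d$, with $d-q$ edge directions in $H$ and $q$ in $H^\perp$. Divide each of the latter edges into $\lfloor J^{1/q}\rfloor+1$ equal parts. This gives more than $J$ open boxes with disjoint projections, so one of them misses $\Lambda$.
\end{proof}

\subsection{Translational substitutions}

\begin{lemma}\label{lem:count}
Let $\Lambda$ be a marked set for a translational substitution, let $H$ be a subspace containing a return vector $v$, and let $\pi$ be the orthogonal projection to $H^\perp$. There are $C>0$ and $0<\eta<1$ such that $\#\pi(\Lambda\cap B)\leq CL^{d-\eta}$ for all balls $B$ of radius $L\geq1$.
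\end{lemma}

\begin{proof}
By primitivity, there is some $k$ such that every $S_j^k$ contains two tiles of the same type differing by $v$. Let $N_j(n)$ be the number of distinct projections of marked points of $S_j^{kn}$. The supertile $S_j^{k(n+1)}$ is the union of the patches $S_i^{kn}+\lambda^{kn}x$, over the tiles $T_i+x$ of $S_j^k$. Two of these patches have the same projected marked points, so one of them may be omitted from the count. By \eqref{eq:PF} and induction,
\[
N_j(n)\leq\frac{w_j}{\min_iw_i}\,\kappa^n,\qquad\text{where }\kappa=\lambda^{dk}-\frac{\min_iw_i}{\max_iw_i} .
\]
Choose $0<\eta<1$ with $\kappa\leq\lambda^{(d-\eta)k}$.

Given $B$, let $n\geq 0$ be least with $\lambda^{kn}\geq L$. The tiles meeting $B$ lie in a translate of a supertile, whose level we may take to be at least $kn$. This is a union of translated level $kn$ supertiles. They have disjoint interiors, and their diameters and inradii are comparable to $L$, so only a bounded number of them meet $B$. Each contributes $O(L^{d-\eta})$ projected points.
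\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holes}]
Apply Lemma \ref{lem:count} to each $\Lambda_i$, with the subspace in the statement, and take the least of the exponents $\eta$. Then (1) follows from Lemma \ref{lem:slice} with $J=O(L^{d-\eta})$.

For (2), let $H$ be the line spanned by a return vector of $\Lambda_1$, decreasing $\eta$ if necessary. For each large $L$ the two lemmas give an empty box with one side of order $L$, and the others of order at least $L^{-(1-\eta)/(d-1)}$. Considering the middle half of its long axis gives $V(\epsilon)\geq c\,\epsilon^{-(d-1)/(1-\eta)}$ for small $\epsilon$. Finally, $(d-1)/(1-\eta)\geq d-1+\eta$.
\end{proof}

\subsection{Substitutions with recurrent orientations}

\begin{proof}[Proof of Theorem \ref{thm:recurrent}]
We record a path of the orientation walk by its sequence of choices $a_1\dots a_n$. Such paths correspond bijectively to the tiles of $S_1^n$. A path ending at type $i$ has probability $\lambda^{-dn}w_i/w_1$.

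Suppose that the orientations are recurrent. The expected number of returns to $(1,I)$ is infinite, while $\sum_n\lambda^{-dn}<\infty$. So there are two distinct paths $\alpha$ and $\beta$ of the same length from $(1,I)$ to itself. They correspond to tiles $T_1+x$ and $T_1+x+v$, with $v\neq0$. Order each $\cA_j$, order paths lexicographically, and name the two so that $\alpha<\beta$. Let $\pi$ be the orthogonal projection to $v^\perp$.

Call a path \emph{redundant} if at some time it is in the state $(1,I)$ and then follows $\beta$. Replacing that occurrence of $\beta$ with $\alpha$ gives a smaller path, and translates the corresponding tile by a scalar multiple of $v$. Thus, among the tiles of $S_1^n$ whose marked points have a given projection, the one with the least path is not redundant. The walk visits $(1,I)$ infinitely often, so by the strong Markov property it almost surely follows $\beta$ after one of these visits. The probability that its first $n$ steps are not redundant therefore tends to zero. It follows that the marked points of $S_1^n$ have $o(\lambda^{dn})$ distinct projections.

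The interior of $\lambda^nT_1$ contains a ball of radius $c\lambda^n$, for some $c>0$. By Lemma \ref{lem:slice}, this ball contains a box which avoids the marked points of $S_1^n$ and whose volume tends to infinity with $n$. An admitted tiling contains an isometric copy of $S_1^n$, and none of its other tiles meets the interior of the region covered by this copy. So its marked set is not a Danzer set.

We now verify recurrence in the two cases. The type of the walk is by itself a finite irreducible Markov chain. At its $n$th return to type $1$, the orientation is a product $O_1\cdots O_n$ of independent, identically distributed elements of $G$. If $G$ is finite, then this random walk almost surely returns to the identity, which proves case (1).

In case (2), each $O_i$ is a reflection with some probability $q>0$. The group $G^+=G\cap\mathrm{SO}(2)$ is finitely generated, so there is a homomorphism $\chi\colon G^+\to\Z^2$ with finite kernel. Fix a reflection $R\in G$ and extend $\chi$ to $G$ by $\chi(OR)=\chi(O)$ for $O\in G^+$. Conjugation by $R$ inverts rotations, and so
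\[
\chi(O_1\cdots O_n)=\sum_{i=1}^n\det(O_1\cdots O_{i-1})\,\chi(O_i).
\]
Let $\nu\geq1$ be least with $O_1\cdots O_\nu\in G^+$. In the sum for $n=\nu$, the first sign is positive and the remaining $\nu-1$ are negative. We have $\mathbb E(\nu-1)=q\cdot q^{-1}=1$, and so Wald's identity gives
\[
\mathbb E\,\chi(O_1\cdots O_\nu)=\big(1-\mathbb E(\nu-1)\big)\,\mathbb E\,\chi(O_1)=0 .
\]
This random vector also has finite variance, since it is bounded by a multiple of a return time of the finite Markov chain recording the type and the determinant. Sampled at its returns to $\{1\}\times G^+$, the orientation walk is thus a random walk on $G^+$ whose image in $\Z^2$ has mean zero and finite variance. That image is recurrent \cite[Section 8]{Spi76}. The successive visits to $\ker\chi$ form a random walk on a finite group, which almost surely returns to $I$.
\end{proof}

\begin{thebibliography}{HKW25}

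\bibitem[Adi22]{Adi22} F.~Adiceam, \emph{Around the Danzer problem and the construction of dense forests}, Enseign. Math. \textbf{68} (2022); arXiv:2010.06756.

\bibitem[ASW22]{ASW22} F.~Adiceam, Y.~Solomon and B.~Weiss, \emph{Cut-and-project quasicrystals, lattices and dense forests}, J. Lond. Math. Soc. \textbf{105} (2022).

\bibitem[AK13]{AK13} S.~Akiyama and V.~Komornik, \emph{Discrete spectra and Pisot numbers}, J. Number Theory \textbf{133} (2013).

\bibitem[Alo18]{Alo18} N.~Alon, \emph{Uniformly discrete forests with poor visibility}, Combin. Probab. Comput. \textbf{27} (2018).

\bibitem[BG13]{BG13} M.~Baake and U.~Grimm, \emph{Aperiodic Order, Vol.~1}, Cambridge University Press, 2013.

\bibitem[BW71]{BW71} R.~P.~Bambah and A.~C.~Woods, \emph{On a problem of Danzer}, Pacific J. Math. \textbf{37} (1971).

\bibitem[Bis11]{Bis11} C.~J.~Bishop, \emph{A set containing rectifiable arcs QC-locally but not QC-globally}, Pure Appl. Math. Q. \textbf{7} (2011).

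\bibitem[EK98]{EK98} P.~Erd\H os and V.~Komornik, \emph{Developments in non-integer bases}, Acta Math. Hungar. \textbf{79} (1998).

\bibitem[Fen16]{Fen16} D.-J.~Feng, \emph{On the topology of polynomials with bounded integer coefficients}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[HKW25]{HKW25} E.~Harriss, H.~Koivusalo and J.~J.~Walton, \emph{When is a cut and project set substitutional?}, arXiv:2512.13659.

\bibitem[Ken96]{Ken96} R.~Kenyon, \emph{The construction of self-similar tilings}, Geom. Funct. Anal. \textbf{6} (1996).

\bibitem[Ken97]{Ken97} R.~Kenyon, \emph{Projecting the one-dimensional Sierpinski gasket}, Israel J. Math. \textbf{97} (1997).

\bibitem[KS10]{KS10} R.~Kenyon and B.~Solomyak, \emph{On the characterization of expansion maps for self-affine tilings}, Discrete Comput. Geom. \textbf{43} (2010).

\bibitem[LP03]{LP03} J.~C.~Lagarias and P.~A.~B.~Pleasants, \emph{Repetitive Delone sets and quasicrystals}, Ergodic Theory Dynam. Systems \textbf{23} (2003).

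\bibitem[LS12]{LS12} J.-Y.~Lee and B.~Solomyak, \emph{Pisot family self-affine tilings, discrete spectrum, and the Meyer property}, Discrete Contin. Dyn. Syst. \textbf{32} (2012).

\bibitem[Moo97]{Moo97} R.~V.~Moody, \emph{Meyer sets and their duals}, in: The Mathematics of Long-Range Aperiodic Order, Kluwer, 1997.

\bibitem[PS01]{PS01} N.~Priebe and B.~Solomyak, \emph{Characterization of planar pseudo-self-similar tilings}, Discrete Comput. Geom. \textbf{26} (2001).

\bibitem[SW16]{SW16} Y.~Solomon and B.~Weiss, \emph{Dense forests and Danzer sets}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016); arXiv:1406.3807.

\bibitem[Sol98]{Sol98} B.~Solomyak, \emph{Nonperiodicity implies unique composition for self-similar translationally finite tilings}, Discrete Comput. Geom. \textbf{20} (1998).

\bibitem[Sol07]{Sol07} B.~Solomyak, \emph{Pseudo-self-affine tilings in $\R^d$}, J. Math. Sci. (N.Y.) \textbf{140} (2007).

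\bibitem[Spi76]{Spi76} F.~Spitzer, \emph{Principles of Random Walk}, second edition, Springer, 1976.

\bibitem[Thu89]{Thu89} W.~Thurston, \emph{Groups, tilings and finite state automata}, AMS Colloquium lecture notes, 1989.

\end{thebibliography}

\end{document}
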